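\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}

\title[Set partitions and operator-valued half-shuffles]{A set partition point of view on half-shuffles in operator-valued probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

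\begin{abstract}
We give a short, self-contained proof of Gilliers' theorem that the operator-valued free and boolean moment-cumulant relations are half-shuffle fixed point equations on the PROS of word insertions. For an arbitrary morphism, both equations are solved by a sum over all set partitions. The blocks are listed by increasing minima for the left half-shuffle and by decreasing minima for the right one. When the morphism is infinitesimal, only non-crossing partitions survive in the first sum and only interval partitions in the second. This proves the theorem.
\end{abstract}
\keywords{operator-valued probability theory, cumulants, shuffle algebra, half-shuffles, set partitions, PROS}
\subjclass[2020]{46L53, 46L54, 05A18}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the shuffle algebraic form of the operator-valued free and boolean moment-cumulant relations from a single expansion over set partitions.

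\subsection{Motivation and overview}

Operator-valued free cumulants were defined by Speicher \cite{Sp98} through a sum over non-crossing partitions. Boolean cumulants \cite{SW} come from interval partitions in the same way. In the scalar case, Ebrahimi-Fard and Patras \cite{EFP15,EFP18} recast the two definitions as the fixed point equations
\begin{equation}\label{eq:main}
E=\un+k\prec E,\qquad E=\un+E\succ b
\end{equation}
in a shuffle algebra, where $E$ encodes the moments and $k$, $b$ the cumulants. Their approach was linked to non-crossing partitions by a splitting map \cite{EFP16}, and by the gap-insertion operad in joint work with Foissy and Kock \cite{EFFKP}. Other operadic accounts of operator-valued free cumulants are given in \cite{DC,JMNT}.

Gilliers \cite{Gi} found a shuffle algebra in which \eqref{eq:main} remains true when the expectation takes its values in a non-commutative algebra. His proof builds two unshuffle Hopf algebras in a duoidal category, one on non-crossing partitions and one on words. He computes each half-shuffle exponential on the first by a separate induction, and transports the results to the second along a splitting map.

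We prove the same theorem, in the same shuffle algebra, without these intermediate structures. Our starting point is that the half-shuffle equations can be solved with no reference to crossings. A set partition consists of the block containing $1$ and an arbitrary partition of what remains. A left half-shuffle puts that block first, and a right half-shuffle puts it last. Hence both equations are solved by a sum over \emph{all} set partitions, as for classical cumulants. The theorem then reduces to seeing which terms vanish.

Several ingredients are borrowed. The statement and the objects in it are those of \cite{Gi}. The proof of Proposition~\ref{prop:shuffle} follows the scalar argument of \cite{EFP15}. Lemma~\ref{lem:eval} is an operator-valued form of the expansion over monotone partitions, which is used for the full shuffle exponential in \cite[Section~2.1]{EFP18} and in \cite{Gi}. Ordered set partitions also serve as a common frame for cumulants in \cite{HL}. Finally, on a single word, the equations \eqref{eq:main} are the known first-block recursions; see \cite[Equation~(1)]{Sp22} and \cite[Section~2.2]{EFP18}.

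What we add is the use of one ordered expansion for both half-shuffles. It requires neither the factorisation of a partitioned cumulant along its first block, nor a separate boolean argument, nor a separate proof that the half-shuffle exponentials are multiplicative.

\subsection{Operator-valued probability theory}\label{ssec:ov}

Let $B$ be a unital complex algebra. Let $\A$ be an algebra and a unital $B$-bimodule, whose product is a bimodule map $\A\otimes_B\A\to\A$. Let $e:\A\to B$ be a bimodule map. Every operator-valued probability space is of this form; involution and positivity play no role below.

By a \emph{family} $c$ we mean a sequence of bimodule maps $c_n:\A^{\otimes_B n}\to B$, $n\geq1$. We put $\A^{\otimes_B0}=B$, and write $\NC(n)$ and $\Int(n)$ for the sets of non-crossing and of interval partitions of $\llbracket 1,n\rrbracket$. Speicher's rule \cite{Sp98} defines bimodule maps $c_\pi:\A^{\otimes_Bn}\to B$, $\pi\in\NC(n)$, by $c_\emptyset=\id_B$ and
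\begin{equation}\label{eq:rule}
c_\pi=c_{\pi\setminus V}\circ\big(\id\otimes_B c_{|V|}\otimes_B\id\big).
\end{equation}
Here $V$ is a block of $\pi$ that is an interval, for instance the block with the largest minimum, and $c_{|V|}$ acts on the factors indexed by $V$. Contractions of two disjoint intervals commute, so by induction the choice of $V$ is immaterial.

The \emph{free cumulants} $\kappa$ and the \emph{boolean cumulants} $\beta$ are the families satisfying, for $n\geq1$,
\begin{equation}\label{eq:MC}\tag{MC}
e(a_1\cdots a_n)=\sum_{\pi\in\NC(n)}\kappa_\pi(a_1\otimes\cdots\otimes a_n),\qquad
e(a_1\cdots a_n)=\sum_{\pi\in\Int(n)}\beta_\pi(a_1\otimes\cdots\otimes a_n).
\end{equation}
They exist and are unique, since $c_n$ enters such a sum only through the one-block partition.

Following \cite{Gi}, we view a word $u=a_1\cdots a_n$ on $\A$ as an operator with one input in each of its $n+1$ gaps, the two ends included. Define $E(u)$ and $c_\pi[u]$ in $\Hom(B^{\otimes(n+1)},B)$ by
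\begin{align*}
E(u)(b_0,\dots,b_n)&=e(b_0a_1b_1a_2b_2\cdots a_nb_n),\\
c_\pi[u](b_0,\dots,b_n)&=c_\pi(b_0a_1b_1\otimes a_2b_2\otimes\cdots\otimes a_nb_n).
\end{align*}
For the empty word, both are $\id_B$. We write $c[u]$ when $\pi$ has one block. Suppose that $V=\llbracket p,q\rrbracket$ is a block of $\pi$, and put $v=a_p\cdots a_q$ and $u'=a_1\cdots a_{p-1}a_{q+1}\cdots a_n$. Since the tensor products are over $B$, rule \eqref{eq:rule} reads
\begin{equation}\label{eq:rule2}
c_\pi[u]=c_{\pi\setminus V}[u']\circ_p c[v],
\end{equation}
where $\circ_p$ is substitution in the $p$-th input, the gap of $u'$ from which $v$ was removed.

\subsection{Outline}

Section~\ref{sec:pros} recalls the PROS $\W$ of word insertions and the morphisms $E$, $k$, $b$. In Section~\ref{sec:shuffle} we check the shuffle axioms and solve the two fixed point equations for an arbitrary morphism. Section~\ref{sec:mc} identifies the surviving terms and concludes with the main result of \cite{Gi}.

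\begin{theorem*}[Theorem~\ref{thm:main}]
In the shuffle algebra of morphisms from $\W$ to $T(\Hom(B))$, each relation in \eqref{eq:MC} is equivalent to the corresponding equation in \eqref{eq:main}.
\end{theorem*}

\section{The PROS of word insertions}\label{sec:pros}

\subsection{Sentences and morphisms}

Let $\W$ be the tensor algebra on $\bigoplus_{n\geq0}\A^{\otimes n}$, with product written $|$. It is spanned by the \emph{sentences} $w=u_1|\cdots|u_m$, $m\geq0$, where the $u_i$ are words on $\A$. Empty words are allowed and are never discarded. The \emph{outputs} of $w$ are its $m$ words, and its \emph{inputs} are the gaps of these words.

Likewise, let $T(\Hom(B))$ be the tensor algebra on $\bigoplus_{n\geq1}\Hom(B^{\otimes n},B)$. A tensor $P=P_1|\cdots|P_m$ has $m$ outputs, and its inputs are those of $P_1,\dots,P_m$, read from left to right. If $P$ has $N$ inputs, then $P\circ(Q_1|\cdots|Q_N)$ is obtained by substituting $Q_j$ in the $j$-th input, for every $j$. This composition is bilinear and associative, with identities $\id_B|\cdots|\id_B$.

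\begin{definition}
A \emph{morphism} is a linear map $\W\to T(\Hom(B))$ preserving the numbers of inputs and outputs. Let $\HH$ be the space of morphisms that vanish on sentences without letters. The morphism $\un$ sends $\emptyset|\cdots|\emptyset$ to $\id_B|\cdots|\id_B$ and every sentence with a letter to $0$. We set $\overline{\HH}=\mathbb{C}\un\oplus\HH$.
\end{definition}

In \cite{Gi}, $\un$ is written $\eta\circ\varepsilon$ and $\overline{\HH}$ is written $\overline{\Hom}_{\mathrm{Coll}_2}(\W,T_\otimes(\Hom(B)))$.

\begin{definition}
The \emph{moment morphism} $E\in\un+\HH$ is given by
\[
E(u_1|\cdots|u_m)=E(u_1)|\cdots|E(u_m).
\]
The \emph{infinitesimal morphism} $\hat c\in\HH$ of a family $c$ is given by
\[
\hat c(\emptyset|\cdots|\emptyset|u|\emptyset|\cdots|\emptyset)=\id_B|\cdots|\id_B|\,c[u]\,|\id_B|\cdots|\id_B\qquad(u\neq\emptyset),
\]
and vanishes on all other sentences. In \eqref{eq:main}, $k=\hat\kappa$ and $b=\hat\beta$.
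\end{definition}

\subsection{Layers}

Number the letters of a sentence $w$ from left to right, across the bars. For a set $S$ of positions, with complement $S^c$, define two sentences:
\begin{itemize}
\item $w_S$ is obtained by erasing the letters outside $S$;
\item $w/S$ is obtained by replacing each letter in $S$ with a bar.
\end{itemize}
The remaining letters keep their numbers. The $j$-th word of $w/S$ is what was erased from the $j$-th gap of $w_S$. Thus the pairs $(w_S,w/S)$ are the ways of obtaining $w$ by inserting words into gaps, and the coproduct of \cite{Gi} is $\Delta(w)=\sum_S w_S\boxtimes w/S$.

Let $(V_1,\dots,V_r)$ be a list of disjoint sets covering the positions of $w$. Its $j$-th \emph{layer} $w^j$ is obtained by replacing the letters in $V_1,\dots,V_{j-1}$ with bars and erasing those in $V_{j+1},\dots,V_r$. Operations on distinct letters commute, so:
\begin{itemize}
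\item[(L1)] $w^1=w_{V_1}$, and $w^2,\dots,w^r$ are the layers of $w/V_1$ for $(V_2,\dots,V_r)$;
\item[(L2)] $w^r=w/V_r^c$, and $w^1,\dots,w^{r-1}$ are the layers of $w_{V_r^c}$ for $(V_1,\dots,V_{r-1})$.
\end{itemize}
For $f\in\HH$ we put
\[
f(w;V_1,\dots,V_r)=f(w^1)\circ\cdots\circ f(w^r).
\]
If $r=0$, then $w$ has no letter and this means the identity $\un(w)$. For $r\geq1$, (L1) and (L2) give
\begin{align}
f(w;V_1,\dots,V_r)&=f(w_{V_1})\circ f(w/V_1;V_2,\dots,V_r)\label{eq:first}\\
&=f(w_{V_r^c};V_1,\dots,V_{r-1})\circ f(w/V_r^c).\label{eq:last}
\end{align}

\section{Half-shuffles and set partitions}\label{sec:shuffle}

\subsection{The shuffle algebra of morphisms}

Let $f,g\in\overline{\HH}$, at least one of them in $\HH$. The half-shuffles of \cite{Gi} vanish on sentences without letters. On any other sentence, with first position $1$, they are
\begin{equation}\label{eq:half}
(f\prec g)(w)=\sum_{S\ni1}f(w_S)\circ g(w/S),\qquad
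(f\succ g)(w)=\sum_{S\not\ni1}f(w_S)\circ g(w/S).
\end{equation}
These formulas include the unit rules $f\prec\un=f=\un\succ f$ and $\un\prec f=0=f\succ\un$ for $f\in\HH$. We put $f\star g=f\prec g+f\succ g$ and $\un\star\un=\un$.

\begin{proposition}\label{prop:shuffle}
$\overline{\HH}$ is an augmented shuffle algebra. That is, for $f,g,h\in\HH$,
\[
(f\prec g)\prec h=f\prec(g\star h),\quad
(f\succ g)\prec h=f\succ(g\prec h),\quad
(f\star g)\succ h=f\succ(g\succ h).
\]
\end{proposition}

\begin{proof}
Evaluate on a sentence $w$ with a letter. By (L1) and (L2), each of the six expressions is a sum of terms $f(w^1)\circ g(w^2)\circ h(w^3)$ over lists $(V_1,V_2,V_3)$. On both sides, the lists that occur are those with $1\in V_1$ for the first identity, $1\in V_2$ for the second, and $1\in V_3$ for the third.
\end{proof}

\subsection{Half-shuffle exponentials}

Let $\SP(w)$ be the set of all partitions of the positions of $w$. For $\pi\in\SP(w)$, let $\pi^\uparrow$ be the list of its blocks by increasing minima, and $\pi^\downarrow$ the reversed list.

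\begin{proposition}\label{prop:exp}
Let $f\in\HH$. The equations $X=\un+f\prec X$ and $Y=\un+Y\succ f$ have unique solutions $X=\exp_\prec(f)$ and $Y=\exp_\succ(f)$ in $\overline{\HH}$, namely
\begin{equation}\label{eq:exp}
X(w)=\sum_{\pi\in\SP(w)}f(w;\pi^\uparrow),\qquad
Y(w)=\sum_{\pi\in\SP(w)}f(w;\pi^\downarrow).
\end{equation}
Each solution determines $f$.
\end{proposition}

\begin{proof}
If $w$ has no letter, the equations and \eqref{eq:exp} all prescribe the value $\un(w)$. Otherwise the equations read
\[
X(w)=\sum_{V\ni1}f(w_V)\circ X(w/V),\qquad
Y(w)=\sum_{V\ni1}Y(w_{V^c})\circ f(w/V^c).
\]
These recursions on the number of letters determine $X$ and $Y$. A partition $\pi$ consists of a block $V\ni1$ and an arbitrary partition of $V^c$, and $V$ comes first in $\pi^\uparrow$ and last in $\pi^\downarrow$. So the sums \eqref{eq:exp} satisfy the recursions, by \eqref{eq:first} and \eqref{eq:last} respectively.

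In either sum, the one-block partition contributes $f(w)$, and the other terms involve $f$ only on sentences with fewer letters. Hence $f$ is recovered by induction.
\end{proof}

\section{Operator-valued moment-cumulant relations}\label{sec:mc}

\subsection{Admissible lists}

Fix $w=u_1|\cdots|u_m$. Let $\NC(w)$, respectively $\Int(w)$, be the set of partitions $\pi=\pi_1\sqcup\cdots\sqcup\pi_m$ in which each $\pi_i$ is a non-crossing, respectively interval, partition of the positions of $u_i$.

\begin{definition}
An ordering $(V_1,\dots,V_r)$ of the blocks of $\pi\in\SP(w)$ is an \emph{admissible list} if no block has a bar of $w$, or an element of an earlier block, between two of its elements.
\end{definition}

Equivalently, the letters of each layer lie in a single word of that layer. For example, take $w=a_1a_2a_3$ and $\pi=\{\{1,3\},\{2\}\}$. The layers of $\pi^\uparrow$ are $a_1a_3$ and $\emptyset|a_2|\emptyset$, and those of $\pi^\downarrow$ are $a_2$ and $a_1|a_3$. Only the first list is admissible.

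\begin{lemma}\label{lem:sort}
Let $\pi\in\SP(w)$. If $\pi$ has an admissible list, then $\pi\in\NC(w)$. Moreover,
\[
\pi^\uparrow\text{ is admissible}\iff\pi\in\NC(w),\qquad
\pi^\downarrow\text{ is admissible}\iff\pi\in\Int(w).
\]
\end{lemma}

\begin{proof}
All these conditions require each block to lie in one word, so assume that it does. If two blocks cross, each has an element between two elements of the other, and no list is admissible.

Now take blocks with $\min V<\min V'$. In $\pi^\uparrow$ the earlier one is $V$. If $x\in V$ lies between $y<z$ in $V'$, then $\min V<y<x<z$ is a crossing. This proves the first equivalence. In $\pi^\downarrow$ the earlier one is $V'$. It has no element between two elements of $V$ exactly when $\max V<\min V'$. This holds for all such pairs exactly when all blocks are intervals.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $c$ be a family and $(V_1,\dots,V_r)$ an ordering of the blocks of $\pi\in\SP(w)$. Then
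\[
\hat c(w;V_1,\dots,V_r)=
\begin{cases}
c_{\pi_1}[u_1]\,|\cdots|\,c_{\pi_m}[u_m]&\text{if the list is admissible,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
If the list is not admissible, some layer has two non-empty words, and $\hat c$ vanishes on it.

For an admissible list we use induction on $r$. When $r=0$, both sides are the identity. When $r\geq1$, the last block $V=V_r$ is an interval block of some $\pi_i$. Let $v$ be the word it spells, and $u_i'$ what remains of $u_i$. The list $(V_1,\dots,V_{r-1})$ is admissible for $w_{V^c}$, so \eqref{eq:last} and the induction hypothesis give
\[
\hat c(w;V_1,\dots,V_r)=\big(c_{\pi_1}[u_1]\,|\cdots|\,c_{\pi_i\setminus V}[u_i']\,|\cdots|\,c_{\pi_m}[u_m]\big)\circ\hat c(w/V^c).
\]
The only non-empty word of $w/V^c$ is $v$. Composing with $\hat c(w/V^c)$ therefore substitutes $c[v]$ in the gap of $u_i'$ from which $v$ was removed, and changes nothing else. By \eqref{eq:rule2}, the $i$-th factor becomes $c_{\pi_i}[u_i]$.
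\end{proof}

\subsection{The fixed point equations}

\begin{theorem}[Gilliers \cite{Gi}]\label{thm:main}
Let $\kappa$ and $\beta$ be families. The first relation in \eqref{eq:MC} is equivalent to $E=\un+\hat\kappa\prec E$, and the second to $E=\un+E\succ\hat\beta$. In particular, the infinitesimal morphisms $k$ and $b$ of the free and boolean cumulants satisfy
\[
E=\un+k\prec E=\un+E\succ b.
\]
They are the only elements of $\HH$ satisfying their respective equations.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exp} and Lemmas~\ref{lem:sort} and~\ref{lem:eval}, for every sentence $w=u_1|\cdots|u_m$,
\[
\exp_\prec(\hat\kappa)(w)=\sum_{\pi\in\NC(w)}\kappa_{\pi_1}[u_1]\,|\cdots|\,\kappa_{\pi_m}[u_m]
=\Big(\sum_{\sigma\in\NC(u_1)}\kappa_\sigma[u_1]\Big)\Big|\cdots\Big|\Big(\sum_{\sigma\in\NC(u_m)}\kappa_\sigma[u_m]\Big).
\]
Hence $E=\un+\hat\kappa\prec E$ holds if and only if $E(u)=\sum_{\sigma\in\NC(u)}\kappa_\sigma[u]$ for every non-empty word $u$. Evaluated at $(b_0,\dots,b_n)$, this identity is the first relation in \eqref{eq:MC} for the variables $b_0a_1b_1,a_2b_2,\dots,a_nb_n$. Conversely, it gives back that relation when all $b_i$ equal $1$.

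The same lines apply with $\exp_\succ$, $\beta$, $\Int$ in place of $\exp_\prec$, $\kappa$, $\NC$. Uniqueness is the last assertion of Proposition~\ref{prop:exp}.
\end{proof}

\begin{remark}
Keeping all orderings gives the monotone case. By \eqref{eq:first} and induction, $f^{\star r}(w)$ is the sum of $f(w;V_1,\dots,V_r)$ over all lists of $r$ non-empty blocks. For $\pi\in\NC(w)$, let $\omega(\pi)$ be the proportion of orderings of its blocks that are admissible. These orderings are the interleavings of admissible lists of $\pi_1,\dots,\pi_m$, so $\omega(\pi)=\prod_i\omega(\pi_i)$. Lemma~\ref{lem:eval} and the proof above then show that a family $h$ satisfies $E=\sum_{r\geq0}\hat h^{\star r}/r!$ if and only if
\[
e(a_1\cdots a_n)=\sum_{\pi\in\NC(n)}\omega(\pi)\,h_\pi(a_1\otimes\cdots\otimes a_n),\qquad n\geq1.
\]
This is the operator-valued monotone moment-cumulant relation of Hasebe and Saigo \cite{HS}.
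\end{remark}

\end{document}
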